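\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathcal U}
\newcommand{\Ham}{\mathsf H}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Initial-to-final-state inverse problem]{The initial-to-final-state inverse problem with non-decaying and growing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

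\begin{document}

\begin{abstract}
Suppose that the evolution generated by a time-independent Hamiltonian $-\Delta+V$ on $\R^n$ is known at a single time $T$. Ca\~nizares, Caro, Parissis and Zacharopoulos proved that this determines $V$ among integrable potentials with at most critical singularities. We show that no decay is needed. In every dimension, a complex potential which is the sum of a critically singular part and a bounded part is determined up to a constant in $\frac{2\pi}{T}\Z$, an ambiguity that cannot be avoided.

The same is true after adding an unknown real potential with bounded Hessian, provided that the upper limit of the Hessian at infinity is less than $\pi^2/(2T^2)$. This constant is sharp. The proof shows that the initial-to-final-state map commutes with the difference of the two potentials, and that it commutes with no non-constant function.
\end{abstract}

\maketitle

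\section{Introduction}

This paper concerns the recovery of a quantum Hamiltonian from the evolution that it generates, when this evolution is known at only one time $T>0$.

The direct problem is
\begin{equation}\label{eq:IVP}
\begin{cases}
i\partial_t u=-\Delta u+Vu&\text{in }\Sigma\coloneqq(0,T)\times\R^n,\\
u(0,\cdot)=f&\text{in }\R^n,
\end{cases}
\end{equation}
with $V=V(x)$. We fix once and for all an exponent $q$ such that
\[
q=n/2\quad\text{if }n\ge3,\qquad 1<q<\infty\quad\text{if }n=2,\qquad q=1\quad\text{if }n=1.
\]
We call $V$ \emph{admissible} if
\[
V=Q+W,\qquad Q\in C^2(\R^n;\R),\quad \nabla^2Q\in L^\infty(\R^n),\qquad W\in L^q(\R^n)+L^\infty(\R^n),
\]
where $W$ may be complex. Every function in $L^s(\R^n)$, $q\le s\le\infty$, is admissible. For such potentials \eqref{eq:IVP} is well posed in $L^2(\R^n)$, see \S\ref{sec:WP}, and we write $u(t,\cdot)=\U_tf$. The operator $\U_T$ is the \emph{initial-to-final-state map}.

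The question of whether $\U_T$ determines $V$ was raised by Caro and Ruiz \cite{CR1}. They proved uniqueness for time-dependent potentials with super-exponential decay, and later allowed local singularities \cite{CR2}. For time-independent potentials and $n\geq2$, Ca\~nizares, Caro, Parissis and Zacharopoulos proved uniqueness first for bounded potentials with super-linear decay \cite{CCPZ1}, and then in $L^1(\R^n)\cap L^q(\R^n)$ \cite{CCPZ2}. The latter is, to our knowledge, the best result to date. Stability estimates under stronger decay assumptions are given in \cite{CZ}.

Our purpose is to dispense with decay altogether. There is then one obvious obstruction, since adding a constant in $\frac{2\pi}T\Z$ to $V$ does not change $\U_T$. We prove that there is no other until the potential grows like a harmonic oscillator of half-period $T$. Below, $\U_T^j$ is the map associated with $V_j$, and $\lambda_{\max}$ denotes the largest eigenvalue.

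\begin{theorem}\label{th:main}
Let $n\ge1$, and let $V_1=Q_1+W_1$ and $V_2$ be admissible. Assume that
\begin{equation}\label{eq:hess}
\limsup_{|x|\to\infty}\lambda_{\max}\big(\nabla^2Q_1(x)\big)<\frac{\pi^2}{2T^2}.
\end{equation}
Then
\begin{equation}\label{eq:concl}
\U^1_T=\U^2_T\quad\Longleftrightarrow\quad V_1-V_2=\frac{2\pi k}{T}\ \text{ a.e., for some }k\in\Z .
\end{equation}
For every $n$ and $T$, the statement becomes false if equality is allowed in \eqref{eq:hess}.
\end{theorem}

Condition \eqref{eq:hess} involves only one of the potentials. It holds for every $T$ if $Q_1$ is linear or concave, or if $Q_1=c(1+|x|^2)^{a/2}$ with $a<2$. Already the case $Q_1=0$ removes the $L^1$ hypothesis from \cite[Theorem 1.1]{CCPZ2}, and covers the whole range in which the direct problem is posed there.

\begin{corollary}\label{cor:Lq}
For every $T>0$, \eqref{eq:concl} holds for all $V_1,V_2\in L^q(\R^n)+L^\infty(\R^n)$. In particular, if $V_1,V_2\in L^s(\R^n)$ with $q\le s<\infty$, then $\U_T^1=\U_T^2$ implies $V_1=V_2$.
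\end{corollary}

For asymptotically quadratic potentials we can go past the threshold in \eqref{eq:hess} and identify all the exceptional times.

\begin{theorem}\label{th:quad}
Let $A$ be a real symmetric $n\times n$ matrix. The following are equivalent.
\begin{enumerate}
\item[(i)] No eigenvalue of $A$ equals $\pi^2k^2/(2T^2)$ with $k\in\{1,2,\dots\}$.
\item[(ii)] \eqref{eq:concl} holds for all admissible $V_1=Q_1+W_1$ and $V_2$ such that $\nabla^2Q_1(x)\to A$ as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

In these results the growing part of the potential has two bounded derivatives. For real potentials whose difference decays in one direction, a bound on the size suffices, with the same sharp threshold. Here the Hamiltonians are defined by their quadratic forms.

\begin{theorem}\label{th:rough}
Let $V_1,V_2\in L^q_\loc(\R^n)$ be real and bounded below. Assume that
\[
V_1(x)\le\nu^2|x|^2+C\quad\text{with }0<\nu<\frac{\pi}{2T},\qquad \lim_{a\to+\infty}\|V_1-V_2\|_{L^\infty(\{x_1>a\})}=0 .
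\]
Then $\U^1_T=\U_T^2$ implies $V_1=V_2$. This is false for $\nu=\pi/(2T)$.
\end{theorem}

We do not know whether \eqref{eq:concl} holds in the setting of Theorem~\ref{th:rough} with no assumption on $V_1-V_2$.

\medskip
\noindent\textbf{Outline of the proof.}
The works above insert special solutions into an orthogonality relation and recover the Fourier transform of $F\coloneqq V_1-V_2$. They need decay for the integrals to converge. We start instead from the fact that $\U_T^1=\U_T^2$ commutes with both Hamiltonians. It should therefore commute with $F$, and with the indicator of every set $E=F^{-1}(\mathcal O)$. This takes some work, because $F$ need not be locally square integrable. The theorem is then reduced to showing that $E$ is trivial whenever $\U_T$ commutes with $\ind_E$.

For this we give the initial state a large velocity and follow it in a moving frame. A decaying potential disappears in the limit. A merely bounded one does not, and leaves behind an unknown time-dependent potential. We do not try to identify it. The set of all possible limits is compact and invariant under changes of velocity, so it carries an invariant probability measure. With respect to this measure the limiting evolution has a Bloch decomposition, in which the role of the quasi-momentum is played by the initial position $y$. If classical trajectories do not refocus, the fibres depend continuously on $y$. The commutation relation then expresses $\ind_E(y)$ as a continuous function, which must be constant.

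Several ingredients come from other problems. High-velocity states were used in inverse scattering by Enss and Weder \cite{EW}. Sets of limit operators are common in spectral theory \cite{LS}, and Bloch decompositions for stationary random potentials are developed in \cite{DS}. The wave packet bounds of \S\ref{sec:packets} are of a standard type \cite{KoT}. Lemma~\ref{lem:smoothing} is a qualitative form of local smoothing, which is used as a source of compactness in \cite{CT}. Commutation with the propagator at one time is also exploited in \cite{CCH}, for finite quantum systems, and in \cite[\S9.5]{CCR}, for bounded perturbations of the one-dimensional oscillator. Our counterexamples use the solvable potential of \cite{CPRS,FS}, and Theorem~\ref{th:rough} builds on the Phragm\'en--Lindel\"of method of Coulhon and Sikora \cite{CS}.

Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:comm} proves the commutation formula. In Section~\ref{sec:limits} we construct the high-velocity limits, and in Section~\ref{sec:bloch} we use them to rule out invariant sets. The theorems are proved in Section~\ref{sec:proofs}.

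\section{Preliminaries: Well-posedness, trajectories and wave packets}\label{sec:prelim}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2=L^2(\R^n)$, and $\la x\ra=(1+|x|^2)^{1/2}$. The Fourier transform is normalized to be unitary. We set
\[
\tau_hf(x)\coloneqq f(x-h),\qquad M_vf(x)\coloneqq e^{iv\cdot x}f(x),\qquad Z^h\coloneqq\tau_{-h}Z\tau_h,
\]
where $Z$ is an operator. We fix an even function $0\le\rho\in C_c^\infty(B(0,1))$ of integral one, and let $\rho_\ell=\ell^{-n}\rho(\cdot/\ell)$. The exponents $p$ and $r$ are defined by
\[
\frac1q+\frac2p=1,\qquad \frac2r+\frac np=\frac n2 .
\]
Then $(r,p)$ is a Strichartz pair, $p'\le\min(q,2)$, and $H^1(\R^n)\subset L^p(\R^n)$.

\subsection{Well-posedness}\label{sec:WP}
Let $V=Q+W$ be admissible. By Taylor's formula $Q-Q*\rho_\ell$ is bounded for each $\ell>0$. Moving this difference into $W$, we may assume that
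\begin{equation}\label{eq:smooth}
Q\in C^\infty(\R^n;\R),\qquad \partial^\alpha Q\in L^\infty(\R^n)\quad\text{for }|\alpha|\ge2 .
\end{equation}
Then $-\Delta+Q$ is essentially self-adjoint on $\mathcal S(\R^n)$, and we let $S(t)\coloneqq e^{-it(-\Delta+Q)}$. By the work of Fujiwara \cite{Fuj1,Fuj2}, $S(\cdot)f\in C^1(\R;\mathcal S)$ for $f\in\mathcal S$, and $\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$ for small $|t|$. Hence the Strichartz estimates of \cite{KT}, including the endpoint, hold on bounded time intervals.

Write $W=W^{\rm b}+W^{\rm s}$ with $W^{\rm b}\in L^\infty$ and $W^{\rm s}\in L^q$, and consider
\[
u(t)=S(t)f-i\int_0^tS(t-s)Wu(s)\,\dd s .
\]
If $0\in I$ and $|I|\le1$, the integral operator has norm $\lesssim|I|\|W^{\rm b}\|_{L^\infty}+\|W^{\rm s}\|_{L^q}$ on $C(I;L^2)\cap L^r(I;L^p)$. Since $\|W^{\rm s}\|_{L^q}$ can be taken arbitrarily small, a Neumann series and iteration give a unique global solution $u(t)=\U_tf$. Its Strichartz norms on unit intervals grow at most exponentially. Two choices of $Q$ differ by a bounded function, so by Duhamel's formula they give the same solution. The operators $\U_t=e^{-it\Ham}$ form a strongly continuous group. The Neumann series also shows that, for each $t$,
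\begin{equation}\label{eq:stab}
W^{\rm s}\in L^q(\R^n)\longmapsto\U_t\in\mathcal L(L^2)\quad\text{is norm continuous.}
\end{equation}

Given $V\in L^q_\loc$, we call a closed, densely defined operator $\Ham$ on $L^2$ a \emph{realization} of $-\Delta+V$ if $D(\Ham)$ and $D(\Ham^*)$ are contained in $H^1_\loc$, and $\Ham$ and $\Ham^*$ act as $-\Delta+V$ and $-\Delta+\overline V$ in the sense of distributions. The self-adjoint operators of Theorem~\ref{th:rough} clearly have this property.

\begin{lemma}\label{lem:real}
If $V$ is admissible and $\U_t=e^{-it\Ham}$, then $\Ham$ is a realization of $-\Delta+V$.
\end{lemma}

\begin{proof}
For $u\in D(\Ham)$ and large $\lambda$ we have $u=\int_0^\infty e^{-\lambda t}\U_tf\,\dd t$ with $f=(\lambda+i\Ham)u$. Thus $u\in L^p$. Integrating the equation for $\U_tf$ against $e^{-\lambda t}$ gives $(-\Delta+V)u=\Ham u$. Since $Vu\in L^{p'}_\loc\subset H^{-1}_\loc$, it follows that $u\in H^1_\loc$.

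The adjoint of $\U_t$ is the evolution at time $-t$ for the potential $\overline V$. This is clear for bounded $W$, and follows in general from \eqref{eq:stab}. So the same argument applies to $\Ham^*$.
\end{proof}

\subsection{Classical trajectories}
Let $Q$ satisfy \eqref{eq:smooth}. A \emph{trajectory} is a solution $\gamma(t)=(x(t),\xi(t))$ of
\[
\dot x=2\xi,\qquad\dot\xi=-\nabla Q(x).
\]
The flow is globally Lipschitz, uniformly for $|t|\le T$. We denote by $\gamma_\eta=(x_\eta,\xi_\eta)$ the trajectory with $\gamma_\eta(0)=(0,\eta)$. For integers $j\ge1$ consider the closed sets
\[
\mathcal N_j\coloneqq\big\{t\in[0,T]:\ \la\eta-\eta'\ra\le j\la x_\eta(t)-x_{\eta'}(t)\ra\ \text{ for all }\eta,\eta'\in\R^n\big\}.
\]
We say that $Q$ is \emph{non-focusing} if $\bigcup_j\mathcal N_j$ contains $T$ and almost every $t\in(0,T)$.

\begin{lemma}\label{lem:NF}
Let $Q\in C^2(\R^n;\R)$ have bounded Hessian. Assume that $Q$ satisfies \eqref{eq:hess}, or that $\nabla^2Q\to A$ at infinity with $A$ as in Theorem~\ref{th:quad}(i). Then $Q*\rho_\ell$ is non-focusing for large $\ell$.
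\end{lemma}

\begin{proof}
Let $\widetilde Q=Q*\rho_\ell$. For its trajectories put $d=x_{\eta+v}-x_\eta$, where $v\neq0$. Then
\begin{equation}\label{eq:d}
\ddot d=-2K(t)d,\qquad K(t)\coloneqq\int_0^1\nabla^2\widetilde Q\big(x_\eta(t)+sd(t)\big)\,\dd s,
\end{equation}
with $d(0)=0$ and $\dot d(0)=2v$.

Assume \eqref{eq:hess}. A fixed ball contributes $O(\ell^{-n})$ to $\nabla^2Q*\rho_\ell$. So for large $\ell$ we have $2\nabla^2\widetilde Q\le\beta^2\,\Id$ everywhere, with some $0<\beta<\pi/T$. Before the first positive zero of $d$,
\[
|d|''\ge\frac{d\cdot\ddot d}{|d|}\ge-\beta^2|d| .
\]
Hence $|d|'\sin\beta t-\beta|d|\cos\beta t$ is nondecreasing, and it vanishes at $t=0$. Consequently $|d|/\sin\beta t$ is nondecreasing. Thus $d$ has no zero in $(0,T]$, and $|d(t)|\ge2\beta^{-1}|v|\sin\beta t$ there.

In the second case $\nabla^2\widetilde Q\to A$. A segment meets a fixed ball in a set of bounded length, so $|(K(t)-A)d|\le\ve|d|+C_\ve$ for every $\ve>0$. Also $|d|\lesssim|v|$ on $[0,T]$. Let $J$ solve $\ddot J=-2AJ$ with $J(0)=0$ and $\dot J(0)=\Id$. Variation of constants gives
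\[
|d(t)-2J(t)v|\lesssim\ve|v|+C_\ve ,
\]
with an implicit constant independent of $\ve$, $\eta$ and $v$. Hence $t\in\bigcup_j\mathcal N_j$ whenever $J(t)$ is invertible. For $t>0$ this fails only when $A$ has an eigenvalue $\pi^2k^2/(2t^2)$ with $k\geq1$. That happens for finitely many $t\le T$, and not for $t=T$.
\end{proof}

\subsection{Wave packets}\label{sec:packets}
Let $Q$ satisfy \eqref{eq:smooth}. For a trajectory $\gamma=(x,\xi)$ define
\[
G_\gamma(t)\coloneqq e^{i\int_0^t(|\xi|^2-Q(x))}\,\tau_{x(t)}M_{\xi(t)},\qquad S_\gamma(t,s)\coloneqq G_\gamma(t)^{-1}S(t-s)G_\gamma(s).
\]
A direct computation shows that $w(t)=S_\gamma(t,s)f$ solves $i\partial_tw=(-\Delta+Q_\gamma)w$, where
\[
Q_\gamma(t,y)\coloneqq Q(x(t)+y)-Q(x(t))-\nabla Q(x(t))\cdot y .
\]
We abbreviate $S_\eta(t)\coloneqq S_{\gamma_\eta}(t,0)=G_{\gamma_\eta}(t)^{-1}S(t)M_\eta$.

\begin{lemma}\label{lem:packet}
Let $f$ range over a bounded subset of $\mathcal S$. Then $S_\gamma(t,s)f$ and $\partial_tS_\gamma(t,s)f$ are bounded in $\mathcal S$, uniformly in $\gamma$ and in $s,t\in[0,T]$. Moreover, with the same uniformity and for all $v\in\R^n$,
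\begin{equation}\label{eq:packet}
|S_\gamma(t,s)M_vf(y)|\lesssim\la y-d\ra^{-n-1},\qquad d\coloneqq x'(t)-x(t),
\end{equation}
where $\gamma'=(x',\xi')$ is the trajectory with $\gamma'(s)=\gamma(s)+(0,v)$. There is $\delta>0$, depending only on $Q$, such that $|d|\ge|t-s||v|$ for $|t-s|\le\delta$.
\end{lemma}

\begin{proof}
Uniformly in $\gamma$ we have $|Q_\gamma|\lesssim|y|^2$, $|\nabla Q_\gamma|\lesssim|y|$, and bounded higher derivatives. Let $\mathcal E_N(w)=\sum_{|\alpha|+|\beta|\le N}\|y^\alpha\partial^\beta w\|$. The Leibniz rule gives
\[
\|[y^\alpha\partial^\beta,-\Delta+Q_\gamma]w\|\lesssim \mathcal E_N(w),\qquad |\alpha|+|\beta|\le N .
\]
The energy inequality and Gr\"onwall's lemma yield $\mathcal E_N(w(t))\lesssim \mathcal E_N(f)$, and the equation then controls $\partial_tw$.

Since $G_\gamma(s)M_v$ is a unimodular multiple of $G_{\gamma'}(s)$, the left side of \eqref{eq:packet} equals $|S_{\gamma'}(t,s)f(y-d)|$. This proves \eqref{eq:packet}. The last claim follows from $|\ddot d|\lesssim|d|$, $d(s)=0$ and $\dot d(s)=2v$.
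\end{proof}

\begin{lemma}\label{lem:orth}
Let $f\in\mathcal S$, $t\in\mathcal N_j$, $\eta\in\R^n$ and $b\in L^\infty(\R^n)$. Then $Z=S_\eta(t)^*\,b\,S_\eta(t)$ satisfies
\begin{equation}\label{eq:orth}
|\la Z^hM_vf,Z^{h'}f\ra|\le C\la v\ra^{-n-1}\qquad\text{for all }v\in\R^n,\ |h|,|h'|\le1,
\end{equation}
where $C=C_{j,f}\|b\|_{L^\infty}^2$ does not depend on $\eta$ or $t$.
\end{lemma}

\begin{proof}
We first show that $\Lambda=S(t)\tau_{h'-h}S(t)^*$ is almost local. Take $\phi\in C_c^\infty(B(0,1))$ with $\|\phi\|=1$, and put $\phi_z=\tau_aM_\zeta\phi$ for $z=(a,\zeta)\in\R^{2n}$. Let $\gamma,\gamma'$ be the trajectories with $\gamma(t)=z$ and $\gamma'(t)=z'$. Up to a unimodular factor, $S(t)^*\phi_z=G_\gamma(0)S_\gamma(0,t)\phi$. This is the phase space translate by $\gamma(0)$ of a function in a fixed bounded subset of $\mathcal S$. Therefore
\[
|\la\Lambda\phi_z,\phi_{z'}\ra|\lesssim\la\gamma(0)-\gamma'(0)\ra^{-2n-2}\lesssim\la z-z'\ra^{-2n-2}.
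\]
Expand $u=(2\pi)^{-n}\int\la u,\phi_z\ra\phi_z\,\dd z$, and likewise $u'$. Young's inequality and Plancherel's theorem in the frequency variables give
\[
|\la\Lambda u,u'\ra|\lesssim\iint\la a-a'\ra^{-n-1}\|u\|_{L^2(B(a,1))}\|u'\|_{L^2(B(a',1))}\,\dd a\,\dd a' .
\]
This bound is unchanged when $\Lambda$ is conjugated by $G_{\gamma_\eta}(t)$. So it also holds for $\Lambda_\eta=S_\eta(t)\tau_{h'-h}S_\eta(t)^*$.

The inner product in \eqref{eq:orth} equals $\la\Lambda_\eta u,u'\ra$ with $u=bS_\eta(t)\tau_hM_vf$ and $u'=bS_\eta(t)\tau_{h'}f$. By \eqref{eq:packet} it is $O(\|b\|_{L^\infty}^2\la x_{\eta+v}(t)-x_\eta(t)\ra^{-n-1})$. Now use that $t\in\mathcal N_j$.
\end{proof}

\section{A commutation formula for the difference of the potentials}\label{sec:comm}

The following proposition takes the place of the usual orthogonality relation. It requires nothing of the potentials at infinity.

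\begin{proposition}\label{pr:comm}
Let $V_1,V_2\in L^q_\loc(\R^n)$ and $F=V_1-V_2$, and let $\Ham_j$ be a realization of $-\Delta+V_j$. Suppose that $U\in\mathcal L(L^2)$ satisfies $U\Ham_j\subset\Ham_jU$ for $j=1,2$. Then $U$ commutes with $\ind_{F^{-1}(\mathcal O)}$ for every Borel set $\mathcal O\subset\C$.
\end{proposition}

We cannot simply subtract the two Hamiltonians, because the intersection of their domains need not be dense. Instead we approximate the elements of a core for $F$ from each domain separately.

\subsection{Approximation from the domain}
For $0<\ve\le1$ let $\|u\|_{1,\ve}^2=\|u\|^2+\ve^2\|\nabla u\|^2$, and let $\|\cdot\|_{-1,\ve}$ be the dual norm on $H^{-1}$. Any $b\in L^q$ is the sum of a bounded function and a function of small $L^q$ norm. The inequalities of H\"older and Sobolev therefore give
\begin{equation}\label{eq:form}
\|bu\|_{-1,\ve}\le o(\ve^{-2})\|u\|_{1,\ve}\qquad\text{as }\ve\to0,
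\end{equation}
uniformly in $u$. The map $1-\ve^2\Delta:H^1\to H^{-1}$ is an isometric isomorphism for these norms. Hence, for $V\in L^q_\loc$, a ball $B$, and small $\ve$, the operator
\[
\mathsf L_\ve\coloneqq1+\ve^2(-\Delta+V\ind_B):H^1\to H^{-1}
\]
has an inverse of norm at most $2$.

Let $\chi\in C_c^\infty(B)$, and let $w\in L^2\cap H^1_\loc$ satisfy $(-\Delta+V)w\in L^2$. From
\[
\mathsf L_\ve(\chi w)=\chi w+\ve^2\chi(-\Delta+V)w-2\ve^2\operatorname{div}(w\nabla\chi)+\ve^2w\Delta\chi
\]
we obtain, for small $\ve$,
\begin{equation}\label{eq:cacc}
\|\chi w\|_{1,\ve}\lesssim\|w\|+\ve^2\|(-\Delta+V)w\| .
\end{equation}

Put $m=|V_1|+|V_2|$, so that $m^{p'}\in L^1_\loc$, and define
\[
D_N\coloneqq\Big\{x:\ |x|\le N,\ \ m(x)\le N,\ \ \sup_{0<s<1}s^{-n}\int_{B(x,s)}m^{p'}\le N\Big\}.
\]
By Lebesgue's differentiation theorem these sets increase to a set of full measure. Let $\mathcal D$ be the space of bounded measurable functions that vanish outside some $D_N$. By dominated convergence, $\mathcal D$ is a core for the operators of multiplication by $F$ and by $\overline F$.

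\begin{lemma}\label{lem:approx}
Let $f\in\mathcal D$, and let $V,b$ be measurable with $|V|,|b|\le m$. There are $u_\ve\in H^1$, supported in a fixed ball, such that as $\ve\to0$
\[
\|u_\ve-f\|\to0,\qquad\ve^2\|(-\Delta+V)u_\ve\|\lesssim1,\qquad\|bu_\ve-bf\|_{-1,\ve}\to0 .
\]
\end{lemma}

\begin{proof}
Let $f$ vanish outside $D_N$, and put $f_\ve=f*\rho_\ve$. We claim that
\begin{equation}\label{eq:moll}
\|bf_\ve-bf\|_{-1,\ve}\to0 .
\end{equation}
For $\lambda>N$ we have $b\ind_{\{m\le\lambda\}}f_\ve\to bf$ in $L^2$. It remains to estimate $w=b\ind_{\{m>\lambda\}}f_\ve$. Tile $\R^n$ by cubes $K$ of side $\ve$. The rescaled Sobolev inequality on each cube and duality give
\[
\|w\|_{-1,\ve}^2\lesssim\sum_K\ve^n\Big(\ve^{-n}\int_K|w|^{p'}\Big)^{2/p'} .
\]
Only cubes within distance $\ve$ of $D_N$ contribute, and for these $\ve^{-n}\int_Km^{p'}\lesssim N$ when $\ve$ is small. Since $2/p'\ge1$,
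\[
\|w\|^2_{-1,\ve}\le C_{f,N}\int_{B(0,N+1)\cap\{m>\lambda\}}m^{p'} .
\]
The right side does not depend on $\ve$ and tends to $0$ as $\lambda\to\infty$. This proves \eqref{eq:moll}. The same argument with $V$ in place of $b$ shows that $\|Vf_\ve\|_{-1,\ve}\lesssim1$.

Take $B=B(0,N+2)$ and $\chi\in C_c^\infty(B)$ equal to $1$ on $B(0,N+1)$. Define
\[
r_\ve\coloneqq-\ve^2\,\mathsf L_\ve^{-1}(Vf_\ve),\qquad u_\ve\coloneqq f_\ve+\chi r_\ve .
\]
Then $\|r_\ve\|_{1,\ve}\lesssim\ve^2$. Hence $u_\ve\to f$ in $L^2$, and $\|b\chi r_\ve\|_{-1,\ve}\to0$ by \eqref{eq:form}. Finally,
\[
\ve^2(-\Delta+V)u_\ve=-\ve^2\Delta f_\ve-\chi r_\ve-\ve^2[\Delta,\chi]r_\ve
\]
is bounded in $L^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:comm}}
Let $\Ham$ be a realization of $-\Delta+V$. If $u\in H^1$ has compact support and $(-\Delta+V)u\in L^2$, then for every $v\in D(\Ham^*)$
\[
\la u,\Ham^*v\ra=\int(\nabla u\cdot\nabla\overline v+Vu\overline v)=\la(-\Delta+V)u,v\ra .
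\]
Thus $u\in D(\Ham^{**})=D(\Ham)$. The same integration by parts shows that
\begin{equation}\label{eq:green}
\la\Ham_1u,v\ra-\la u,\Ham_2^*v\ra=\int Fu\overline v
\end{equation}
whenever $u\in D(\Ham_1)$, $v\in D(\Ham_2^*)$, and one of the two has compact support.

Let $f,g\in\mathcal D$. Apply Lemma~\ref{lem:approx} to $f$ with $(V,b)=(V_1,F)$, and to $g$ with $(V,b)=(\overline{V_2},\overline F)$. We obtain $u_\ve\in D(\Ham_1)$ and $v_\ve\in D(\Ham_2^*)$. Taking adjoints in the hypothesis gives $U^*\Ham_2^*\subset\Ham_2^*U^*$. So the left side of \eqref{eq:green} has the same value for the pairs $(Uu_\ve,v_\ve)$ and $(u_\ve,U^*v_\ve)$. If $\chi\in C_c^\infty$ equals $1$ on a large enough ball, this reads
\[
\int(\chi Uu_\ve)\,F\,\overline{v_\ve}=\int Fu_\ve\,\overline{\chi U^*v_\ve}.
\]
By \eqref{eq:cacc} we have $\|\chi Uu_\ve\|_{1,\ve}\lesssim\|Uu_\ve\|+\ve^2\|U\Ham_1u_\ve\|\lesssim1$, and likewise $\|\chi U^*v_\ve\|_{1,\ve}\lesssim1$. Lemma~\ref{lem:approx} now allows us to let $\ve\to0$, which gives
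\[
\la Uf,\overline Fg\ra=\la Ff,U^*g\ra,\qquad f,g\in\mathcal D .
\]
Since $\mathcal D$ is a core for $\overline F$ and for $F$, it follows that $UF\subset FU$. By Fuglede's theorem \cite{Fug}, a bounded operator that commutes in this sense with a possibly unbounded normal operator commutes with its spectral projections. Here these projections are the operators $\ind_{F^{-1}(\mathcal O)}$. \qed

\section{High-velocity limits of the evolution}\label{sec:limits}

In this section and the next, $V=Q+W^{\rm b}+W^{\rm s}$ with $W^{\rm b}\in L^\infty$ and $W^{\rm s}\in L^q$, and $Q$ satisfies \eqref{eq:smooth} and is non-focusing. We also fix a measurable set $E$ such that
\begin{equation}\label{eq:E}
\U_T\ind_E=\ind_E\,\U_T .
\end{equation}

\subsection{Compactness in the moving frame}

\begin{lemma}\label{lem:limitS}
Every sequence in $\R^n$ has a subsequence $(\eta_k)$ such that $S_k(t)\coloneqq S_{\eta_k}(t)$ converges strongly to a unitary operator $S_\infty(t)$, for every $t\in[0,T]$. The adjoints also converge strongly.
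\end{lemma}

\begin{proof}
Bounded subsets of $\mathcal S$ are precompact in $L^2$. By Lemma~\ref{lem:packet}, the Arzel\`a--Ascoli theorem applies to $t\mapsto S_k(t)f$ for each $f\in\mathcal S$. A diagonal argument gives a strong limit $S_\infty(t)$, which is an isometry. The adjoints converge weakly. They converge strongly because $S_k(t)^*f=S_{\gamma_{\eta_k}}(0,t)f$ is also precompact for $f\in\mathcal S$. Hence $S_\infty(t)^*$ is an isometry too.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $S_k$ be as in Lemma~\ref{lem:limitS}. Suppose that $g_k\to g$ weakly in $L^2(\Sigma)$ and that $|g_k|\le g_0\in L^2(\Sigma)$. Then, for every $t\in[0,T]$,
\[
\int_0^tS_k(s)^*g_k(s)\,\dd s\longrightarrow\int_0^tS_\infty(s)^*g(s)\,\dd s\qquad\text{in }L^2(\R^n).
\]
\end{lemma}

\begin{proof}
For a constant sequence $g_k=g$ this is dominated convergence, so we may assume that $g=0$. Thanks to the majorant, we may also assume that all $g_k(s)$ are supported in one ball $B$. It suffices to treat the integral over an interval $I$ of length at most $\delta$, with $\delta$ as in Lemma~\ref{lem:packet}. The square of its norm is
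\[
\iint_{I\times I}\la S_k(t)S_k(s)^*g_k(s),g_k(t)\ra\,\dd s\,\dd t .
\]
The region $|t-s|<\ve$ contributes $O(\ve)$, uniformly in $k$.

Choose $\chi\in C_c^\infty$ equal to $1$ on $B$, and write $g_k(s)=(2\pi)^{-n/2}\int\widehat{g_k}(s,v)M_v\chi\,\dd v$. The remaining region contributes
\begin{equation}\label{eq:far}
(2\pi)^{-n/2}\int_{I\times B}\int_{I\times\R^n}K_k(t,y,s,v)\,\widehat{g_k}(s,v)\,\overline{g_k(t,y)}\,\dd s\,\dd v\,\dd t\,\dd y,
\end{equation}
where $K_k=\ind_{\{|t-s|\ge\ve\}}\big(S_k(t)S_k(s)^*M_v\chi\big)(y)$. For fixed $(t,s,v)$ this kernel converges in $L^2(B)$. By Lemma~\ref{lem:packet} its norm in $L^2(B)$ is $O(\la\ve v\ra^{-n-1})$. Hence $K_k$ converges in $L^2$ with respect to all the variables. Since $\widehat{g_k}\otimes\overline{g_k}\to0$ weakly, \eqref{eq:far} tends to $0$. Now let $\ve\to0$.
\end{proof}

\subsection{The set of limits}
Let $\mathcal K$ be the set of pairs $\omega=(P_\omega,\Pi_\omega)$ of the following kind. The first entry is a weakly measurable function $P_\omega:(0,T)\to\mathcal L(L^2)$ of norm at most $\|W^{\rm b}\|_{L^\infty}$, defined up to null sets. The second is an operator on $L^2$ of norm at most $1$. We give $\mathcal K$ the weakest topology for which all the quantities $\int_0^t\la P_\omega(s)f,g\ra\,\dd s$ and $\la\Pi_\omega f,g\ra$ are continuous. The Banach--Alaoglu theorem, applied to matrix entries in an orthonormal basis, shows that $\mathcal K$ is compact and metrizable. The formula
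\[
\sigma_v\omega\coloneqq(M_{-v}P_\omega M_v,\ M_{-v}\Pi_\omega M_v)
\]
defines a jointly continuous action of $\R^n$ on $\mathcal K$. Consider the point
\[
\omega_0\coloneqq\big(S(\cdot)^*W^{\rm b}S(\cdot),\ S(T)^*\ind_ES(T)\big),
\]
and let $\Omega$ be the set of limits of sequences $\sigma_{\eta_k}\omega_0$ with $|\eta_k|\to\infty$. It is nonempty, compact, and invariant under every $\sigma_v$. For $\omega\in\Omega$, let $R_\omega(t)\in\mathcal L(L^2)$ be defined by
\begin{equation}\label{eq:R}
R_\omega(t)f=f-i\int_0^tP_\omega(s)R_\omega(s)f\,\dd s .
\end{equation}

\begin{proposition}\label{pr:limits}
Every $\omega\in\Omega$ has the following properties.
\begin{enumerate}
\item[(i)] $R_\omega(T)\ind_E=\Pi_\omega R_\omega(T)$.
\item[(ii)] Let $f\in\mathcal S$. Then \eqref{eq:orth} holds for $Z=\Pi_\omega$, with a constant independent of $\omega$. It also holds for $Z=P_\omega(t)$ and almost every $t\in\mathcal N_j$, with a constant independent of $\omega$ and $t$.
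\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma_{\eta_k}\omega_0\to\omega$ with $|\eta_k|\to\infty$, and write $x_k=x_{\eta_k}$. Then
\[
\sigma_{\eta_k}\omega_0=\Big(S_k(t)^*\,W^{\rm b}(\cdot+x_k(t))\,S_k(t),\ \ S_k(T)^*\,\ind_E(\cdot+x_k(T))\,S_k(T)\Big).
\]
Pass to a subsequence as in Lemma~\ref{lem:limitS}. We may also assume that $W^{\rm b}(y+x_k(t))\to W_\infty(t,y)$ and $\ind_E(y+x_k(T))\to b(y)$ in the weak-$*$ topologies of $L^\infty(\Sigma)$ and $L^\infty(\R^n)$. It follows that
\[
P_\omega(t)=S_\infty(t)^*W_\infty(t)S_\infty(t),\qquad\Pi_\omega=S_\infty(T)^*\,b\,S_\infty(T).
\]
These are the strong limits of $S_k(t)^*W_\infty(t)S_k(t)$ and $S_k(T)^*bS_k(T)$, so (ii) follows from Lemma~\ref{lem:orth}.

For (i), put $R_k(t)=M_{-\eta_k}S(t)^*\U_tM_{\eta_k}$, and let $\Pi_k$ be the second entry of $\sigma_{\eta_k}\omega_0$. By \eqref{eq:E} we have $R_k(T)\ind_E=\Pi_kR_k(T)$. Since $\Pi_k\to\Pi_\omega$ weakly, it suffices to prove that $R_k(T)\to R_\omega(T)$ strongly. By \eqref{eq:stab}, a small change of $W^{\rm s}$ in $L^q$ changes $R_k(T)$ little in norm, uniformly in $k$, and it does not change $R_\omega(T)$. So in proving this convergence we may assume that $W^{\rm s}$ is bounded and has compact support.

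As $Q$ is non-focusing, $|x_k(t)|\to\infty$ for almost every $t$. Hence the uniformly bounded functions $W_k(t,y)=(W^{\rm b}+W^{\rm s})(y+x_k(t))$ still converge weak-$*$ to $W_\infty$. The operator $R_k$ solves \eqref{eq:R} with $P_k=S_k^*W_kS_k$ in place of $P_\omega$. For $w(t)=R_\omega(t)f$ we thus have
\[
R_k(t)f-w(t)=-i\int_0^tP_k(R_kf-w)\,\dd s-i\int_0^t(P_k-P_\omega)w\,\dd s .
\]
Write $P_kw=S_k^*W_kS_\infty w+S_k^*W_k(S_k-S_\infty)w$. The second summand tends to $0$ in $L^1((0,T);L^2)$, and Lemma~\ref{lem:smoothing} applies to the first with $g_k=W_kS_\infty w$. So the last integral tends to $0$ for every $t$, and it is uniformly bounded. Gr\"onwall's lemma and dominated convergence give $R_k(T)f\to w(T)$.
\end{proof}

\section{A Bloch decomposition of the limits}\label{sec:bloch}

We now treat all the limits at once, and show that \eqref{eq:E} forces $E$ to be trivial.

\subsection{Covariant families and their fibres}
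Fix a Borel probability measure $\mu$ on $\Omega$ which is invariant under every $\sigma_v$. Any weak-$*$ limit point of the averages of $\delta_{\sigma_v\omega}$ over $|v|\le N$, as $N\to\infty$, will do. The space $\mathcal X\coloneqq L^2(\Omega,\mu)$ is separable, and $\Gamma_v\vp\coloneqq\vp\circ\sigma_v$ is a strongly continuous unitary group on it. By Stone's theorem $\Gamma_v=e^{iv\cdot\mathsf D}$, where $\mathsf D$ is an $n$-tuple of commuting self-adjoint operators. Note that $\mathsf D1=0$.

On the space $\mathfrak H\coloneqq L^2(\Omega;L^2(\R^n))=L^2(\R^n;\mathcal X)$ define a unitary operator $\mathcal J$ by
\[
\widehat{\mathcal J\Phi}(\zeta)\coloneqq\Gamma_{-\zeta}\widehat\Phi(\zeta),\qquad\zeta\in\R^n .
\]
It is immediate from the definition that
\begin{equation}\label{eq:J}
\mathcal JM_v\Gamma_v=M_v\mathcal J,\qquad\mathcal J\tau_h=\tau_h\mathcal J,\qquad\mathcal J(f\otimes\vp)(y)=f(y-\mathsf D)\vp\quad(f\in\mathcal S),
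\end{equation}
and that $\mathcal J(f\otimes1)=f\otimes1$ for all $f\in L^2$.

A family $(Z_\omega)_{\omega\in\Omega}$ in $\mathcal L(L^2)$ is \emph{covariant} if it is uniformly bounded, weakly Borel measurable, and satisfies $Z_{\sigma_v\omega}=M_{-v}Z_\omega M_v$. It defines an operator $(\mathbf Z\Phi)(\omega)=Z_\omega\Phi(\omega)$ on $\mathfrak H$, which commutes with every $M_v\Gamma_v$. Thus $\mathcal J\mathbf Z\mathcal J^{-1}$ commutes with every $M_v$, and hence with all bounded scalar functions of $y$. It is therefore decomposable, that is, it acts as multiplication by a weakly measurable function
\[
Z^\sharp:\R^n\to\mathcal L(\mathcal X),\qquad\|Z^\sharp(y)\|_{\mathcal L(\mathcal X)}\le\sup_\omega\|Z_\omega\|_{\mathcal L(L^2)} .
\]
Fix $\chi\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball, and let $\chi_N=\chi(\cdot/N)$ for integers $N\geq1$.

\begin{lemma}\label{lem:fibre}
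Let $(Z_\omega)$ be covariant. Assume that for each $N$ there is a constant with which $Z_\omega$ satisfies \eqref{eq:orth} for $f=\chi_N$ and $\mu$-almost every $\omega$. Then $\rho_\ve*Z^\sharp(y)$ converges strongly as $\ve\to0$, for every $y$. The limit is a strongly continuous representative of $Z^\sharp$.
\end{lemma}

\begin{proof}
Let $\vp\in\mathcal X$ have compact spectral support with respect to $\mathsf D$, and let $B$ be a ball. Take $f=\chi_N$ with $N$ so large that $f(y-\mathsf D)\vp=\vp$ for $y\in B$. For $|h|\le1$ consider the integrable function
\[
a_h(y)\coloneqq\big\|\big(Z^\sharp(y+h)-Z^\sharp(y)\big)f(y-\mathsf D)\vp\big\|_{\mathcal X}^2 .
\]
The family $(Z_\omega^h)$ is covariant, and by \eqref{eq:J} its fibres are $Z^\sharp(y+h)$. Using \eqref{eq:J} again,
\[
\int_{\R^n}e^{iv\cdot y}a_h(y)\,\dd y=\int_\Omega\vp(\sigma_v\omega)\overline{\vp(\omega)}\,\big\la(Z_\omega^h-Z_\omega)M_vf,(Z^h_\omega-Z_\omega)f\big\ra\,\dd\mu(\omega).
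\]
The inner product on the right tends to $0$ as $h\to0$, for every $v$ and $\omega$. By hypothesis it is $O(\la v\ra^{-n-1})$, uniformly in $h$. Moreover,
\[
\int_{\R^n}\int_\Omega|\vp(\sigma_v\omega)\vp(\omega)|\,\la v\ra^{-n-1}\,\dd\mu(\omega)\,\dd v\lesssim\|\vp\|_{\mathcal X}^2 .
\]
By dominated convergence $\widehat{a_h}\to0$ in $L^1$, so $a_h\to0$ in $L^\infty$. In particular
\[
\operatorname*{ess\,sup}_{y\in B}\big\|\big(Z^\sharp(y+h)-Z^\sharp(y)\big)\vp\big\|_{\mathcal X}\to0\qquad\text{as }h\to0 .
\]
Hence the continuous functions $(\rho_\ve*Z^\sharp)\vp$ converge to $Z^\sharp\vp$ in $L^\infty(B;\mathcal X)$. They therefore converge uniformly on $B$. Such vectors $\vp$ are dense in $\mathcal X$ and $Z^\sharp$ is bounded, so the same holds for every $\vp\in\mathcal X$.
\end{proof}

\subsection{Absence of invariant sets}

\begin{proposition}\label{pr:irred}
Let $V=Q+W$ be admissible, where $Q$ satisfies \eqref{eq:smooth} and is non-focusing. If $\U_T$ commutes with $\ind_E$, then $E$ or $\R^n\setminus E$ has measure zero.
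\end{proposition}

\begin{proof}
\textbf{Step 1: the fibres.} Choose as representative of $P_\omega(t)$ the weak limit of $N\int_t^{t+1/N}P_\omega(s)\,\dd s$ as $N\to\infty$ when it exists, and $0$ otherwise. This representative is weakly Borel in $(t,\omega)$, and covariant for each $t$. We use Proposition~\ref{pr:limits}(ii) and Fubini's theorem on $\mathcal N_j\times\Omega$, for the countably many pairs $(j,\chi_N)$. They show that $(P_\omega(t))_\omega$ satisfies the hypothesis of Lemma~\ref{lem:fibre} for almost every $t$. So does $(\Pi_\omega)_\omega$.

We obtain fibres $P^\sharp(t,y)$ and $\Pi^\sharp(y)$ which are strongly continuous in $y$; for the exceptional $t$ we set $P^\sharp=0$. The matrix entries of $\rho_\ve*P^\sharp(t,\cdot)(y)$ are matrix entries of $\mathcal J\mathbf P(t)\mathcal J^{-1}$. Hence $P^\sharp(t,y)$ is measurable in $t$ for every $y$, and consequently jointly measurable.

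\medskip
\noindent\textbf{Step 2: the evolution in each fibre.} For every $y\in\R^n$, let $\psi(\cdot,y)\in C([0,T];\mathcal X)$ solve
\[
\psi(t,y)=1-i\int_0^tP^\sharp(s,y)\psi(s,y)\,\dd s .
\]
Gr\"onwall's lemma gives $\|\psi(T,y)\|_{\mathcal X}\ge\exp(-T\|W^{\rm b}\|_{L^\infty})$, and also
\[
\|\psi(t,y')-\psi(t,y)\|_{\mathcal X}\lesssim\int_0^T\big\|\big(P^\sharp(s,y')-P^\sharp(s,y)\big)\psi(s,y)\big\|_{\mathcal X}\,\dd s .
\]
By dominated convergence, $\psi(t,\cdot)$ is continuous.

For $f\in L^2$ define $\Phi_f(t)\in\mathfrak H$ by $\Phi_f(t)(\omega)=R_\omega(t)f$. By \eqref{eq:R},
\[
\Phi_f(t)=f\otimes1-i\int_0^t\mathbf P(s)\Phi_f(s)\,\dd s .
\]
Applying $\mathcal J$ and using uniqueness for this equation, we find that $\mathcal J\Phi_f(t)(y)=f(y)\psi(t,y)$.

\medskip
\noindent\textbf{Step 3: conclusion.} Proposition~\ref{pr:limits}(i) says that $\Phi_{\ind_Ef}(T)=\boldsymbol\Pi\,\Phi_f(T)$. Take $f>0$ and apply $\mathcal J$. We get $\ind_E(y)\psi(T,y)=\Pi^\sharp(y)\psi(T,y)$ for almost every $y$, and therefore
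\[
\ind_E(y)=\frac{\la\Pi^\sharp(y)\psi(T,y),\psi(T,y)\ra_{\mathcal X}}{\|\psi(T,y)\|^2_{\mathcal X}}\qquad\text{for almost every }y .
\]
The right side is continuous on $\R^n$. It takes values in $\{0,1\}$ on a dense set, so it is constant.
\end{proof}

\section{The proofs of the theorems}\label{sec:proofs}

\subsection{Uniqueness in Theorems~\ref{th:main} and~\ref{th:quad}}
The implication from right to left in \eqref{eq:concl} is clear. Suppose that $\U^1_T=\U^2_T\eqqcolon U$. By Lemma~\ref{lem:NF} we may assume that $Q_1$ satisfies \eqref{eq:smooth} and is non-focusing.

The operator $U$ belongs to both groups, so it commutes with both generators. By Lemma~\ref{lem:real} and Proposition~\ref{pr:comm}, it commutes with $\ind_{F^{-1}(\mathcal O)}$ for every Borel set $\mathcal O$, where $F=V_1-V_2$. By Proposition~\ref{pr:irred}, each set $F^{-1}(\mathcal O)$ is null or has null complement. Thus $F$ equals a constant $c$ almost everywhere. Then $\U_T^1=e^{-icT}\U^2_T$, so $e^{-icT}=1$ and $c\in\frac{2\pi}T\Z$.

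This proves \eqref{eq:concl} in Theorem~\ref{th:main}, and the implication (i)$\Rightarrow$(ii) in Theorem~\ref{th:quad}. Corollary~\ref{cor:Lq} is the case $Q_1=0$, since the only constant in $L^s(\R^n)$ is $0$ when $s<\infty$.

\subsection{Uniqueness in Theorem~\ref{th:rough}}
We use two results of Coulhon and Sikora. The first is the Davies--Gaffney estimate \cite[Theorem 3.3]{CS}. If $\Ham=-\Delta+V$ with $0\le V\in L^1_\loc$, and the supports of $f$ and $g$ are at distance at least $R$, then
\[
|\la e^{-t\Ham}f,g\ra|\le e^{-R^2/(4t)}\|f\|\|g\|,\qquad t>0 .
\]
The second is \cite[Proposition 2.2]{CS}. If $\Psi$ is holomorphic with $|\Psi|\le1$ in $\{\operatorname{Re}z>0\}$, and $|\Psi(t)|\le Ce^{-\alpha/t}$ for all $t>0$ and some $\alpha>0$, then $|\Psi(z)e^{\alpha/z}|\le1$ in the whole half-plane.

Suppose that $\U_T^1=\U^2_T$ and $V_1\ne V_2$. After adding a constant to both potentials we have $V_1\ge0$. For some $\ve>0$ the set $E=\{|V_1-V_2|>\ve\}$ has positive measure. Up to a null set it lies in a half-space $\{x_1\le a\}$. By Proposition~\ref{pr:comm}, $e^{-ikT\Ham_1}$ commutes with $\ind_E$ for every $k\in\Z$.

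Let $f$ be the $L^2$-normalized indicator of a bounded subset of $E$ of positive measure. Let $g$ be that of the unit ball centred at $(a+R+1,0,\dots,0)$. Put $\Psi(z)=\la e^{-z\Ham_1}f,g\ra$. Then $|\Psi|\le1$, and since $e^{-ikT\Ham_1}f$ vanishes outside $E$,
\[
|\Psi(t+ikT)|\le e^{-R^2/(4t)},\qquad t>0,\ k\in\Z .
\]
The factor $\exp\big(R^2/(4(z-ikT))\big)$ is bounded on each half-line $ik'T+(0,\infty)$ with $k'\ne k$. We may therefore apply the second result at the points $ikT$ one after another. This gives, for every $N$,
\[
\Big|\Psi(z)\exp\Big(\frac{R^2}4\sum_{|k|\le N}\frac1{z-ikT}\Big)\Big|\le1 .
\]
For $t>0$ we have $\sum_{k\in\Z}t/(t^2+k^2T^2)=\frac\pi T\coth\frac{\pi t}T\ge\frac\pi T$. Hence
\begin{equation}\label{eq:upper}
|\Psi(t)|\le e^{-\pi R^2/(4T)} .
\end{equation}

On the other hand, by the Feynman--Kac formula the kernel of $e^{-t\Ham_1}$ dominates the heat kernel of $-\Delta+\nu^2|x|^2+C$. By Mehler's formula the latter is
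\[
c_t\exp\Big(-\frac\nu2\coth(2\nu t)\big(|x|^2+|y|^2\big)+\frac{\nu\,x\cdot y}{\sinh2\nu t}\Big),\qquad c_t>0 .
\]
For fixed $t$ and $R\to\infty$, this gives $\Psi(t)\ge\exp\big(-\frac\nu2\coth(2\nu t)R^2-O(R)\big)$. Comparing with \eqref{eq:upper}, we get $\nu\coth(2\nu t)\ge\pi/(2T)$ for every $t>0$. Letting $t\to\infty$ gives $\nu\ge\pi/(2T)$, a contradiction.

\subsection{Sharpness}
On the real line consider
\[
\mathsf h_0\coloneqq-\partial_s^2+s^2,\qquad\mathsf h_1\coloneqq\mathsf h_0+Y,\qquad Y(s)\coloneqq\frac{8(2s^2-1)}{(2s^2+1)^2}.
\]
The spectrum of $\mathsf h_1$ was computed in \cite{CPRS}. We recall how to find it by the factorization of \cite{FS}. The even function $\phi=(2s^2+1)e^{s^2/2}$ satisfies $\phi''=(s^2+5)\phi$. With $\mathsf a=\partial_s-\phi'/\phi$ we obtain
\[
\mathsf a^*\mathsf a=\mathsf h_0+5,\qquad\mathsf a\mathsf a^*=\mathsf h_1+3 .
\]
Let $e_j$, $j\ge0$, be the Hermite functions, so that $\mathsf h_0e_j=(2j+1)e_j$ and $e_j$ has parity $(-1)^j$. Then $\mathsf ae_j$ is an eigenfunction of $\mathsf h_1$ with eigenvalue $2j+3$ and parity $(-1)^{j+1}$. Also, $1/\phi$ is an even eigenfunction with eigenvalue $-3$. These eigenfunctions are complete. Indeed, if $u$ is orthogonal to every $\mathsf ae_j$, then the tempered distribution $\mathsf a^*u$ vanishes, so $u$ is a multiple of $1/\phi$.

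For both operators, then, the even eigenfunctions have eigenvalues in $1+4\Z$ and the odd ones have eigenvalues in $3+4\Z$. Consequently
\begin{equation}\label{eq:same}
e^{-ik\pi\mathsf h_0/2}=e^{-ik\pi\mathsf h_1/2},\qquad k\in\Z .
\end{equation}

Now let $A$ have a unit eigenvector $\theta$ with eigenvalue $2\nu^2$, where $\nu=\pi k/(2T)$ and $k\ge1$. Set
\[
V_1(x)=\tfrac12Ax\cdot x,\qquad V_2(x)=V_1(x)+\nu\,Y(\sqrt\nu\,x\cdot\theta).
\]
In the variable $s=\sqrt\nu\,x\cdot\theta$, the two Hamiltonians are $\nu\mathsf h_0+\Ham'$ and $\nu\mathsf h_1+\Ham'$, where $\Ham'$ acts only in the variables orthogonal to $\theta$. Since $\nu T=k\pi/2$, \eqref{eq:same} gives $\U^1_T=\U^2_T$. Yet $V_1-V_2$ is bounded and not constant. This proves (ii)$\Rightarrow$(i) in Theorem~\ref{th:quad}.

Finally, take $k=1$, $A=\frac{\pi^2}{2T^2}\Id$ and $\theta=(1,0,\dots,0)$. Then $V_1=\frac{\pi^2}{4T^2}|x|^2$, and $V_1-V_2\to0$ uniformly as $x_1\to+\infty$. This proves the last assertions of Theorems~\ref{th:main} and~\ref{th:rough}. \qed

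\end{document}
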